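\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Divergence and Convergence of the Foias--Saut Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Foias--Saut expansion for the two-dimensional periodic Navier--Stokes equations can diverge: it does so for a generic ratio of the periods and generic initial data. We also find an infinite-dimensional family of three-dimensional flows, on any periodic box, for which it converges to the solution at every positive time. For generic flows in this family the degrees of the polynomial coefficients are unbounded.
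\end{abstract}
\maketitle

\section{Introduction and preliminaries}

The long-time behavior of the Navier--Stokes equations with potential forces was described by Foias and Saut (see \cite{FS84}, \cite{FS87} and the survey \cite{FHS}). They proved that every regular solution has an asymptotic expansion in decaying exponentials with polynomial coefficients, and they used it to put the equations in normal form. For an analytic sink in finite dimensions the corresponding series converges, by the Poincar\'e--Dulac theorem. Whether it converges for the Navier--Stokes equations is a question that goes back to \cite{FS87}. Foias, Hoang, Olson and Ziane (\cite{FHOZ06}, \cite{FHOZ09}) found sufficient conditions in terms of the growth of the coefficients. Cao and Hoang \cite[Remark 5.5]{CH} point out that no general nontrivial class of convergent expansions is known. Their paper also contains a divergent expansion of a different kind, in powers of $1/t$, produced by a non-potential force.

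We absorb the force into the pressure, normalize the viscosity, and consider
\begin{equation}\label{eq:NS}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad \int u\,dx=0
\end{equation}
on a periodic box $\prod_i\R/L_i\Z$ of dimension two or three. Let $\Sigma$ be the additive semigroup generated by the eigenvalues of the Stokes operator. It is a discrete subset of $(0,\infty)$.

\begin{defn}
The Foias--Saut expansion of a solution $u$ is the formal series
\begin{equation}\label{eq:FS}
\sum_{\mu\in\Sigma}q_\mu(t)e^{-\mu t}
\end{equation}
in which each $q_\mu$ is a polynomial in $t$, whose coefficients are trigonometric polynomials in $x$, and for all $N,m\ge0$
\[
\Big\Vert u(t)-\sum_{\mu\le N}q_\mu(t)e^{-\mu t}\Big\Vert_{H^m}=o(e^{-Nt}),\qquad t\to\infty.
\]
\end{defn}

The expansion exists by \cite{FS87} (see also \cite{HT} for unequal periods). A finite sum of terms $P(t)e^{-\mu t}$, with $P$ a polynomial and $\mu<N$, can be $O(e^{-Nt})$ only if it is zero. Hence the expansion is unique, and it can be computed one Fourier coefficient at a time. If $\mathcal A$ is the Stokes operator and $B$ is the projected nonlinearity, then substituting \eqref{eq:FS} in \eqref{eq:NS} gives
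\begin{equation}\label{eq:coefficients}
q_\mu'+(\mathcal A-\mu)q_\mu=-\sum_{\mu'+\mu''=\mu}B(q_{\mu'},q_{\mu''}).
\end{equation}
Powers of $t$ come from resonances, that is, from eigenvalues of $\mathcal A$ that are sums of smaller eigenvalues. There are resonances of arbitrarily high order, the nonzero divisors in \eqref{eq:coefficients} can be small, and $B$ loses a derivative.

In Section \ref{sec:div} we treat planar flows. Proposition \ref{pro:meromorphic} will express the coefficients of \eqref{eq:FS} as residues and show that they are meromorphic in the ratio of the periods. Lemma \ref{lem:pole} will provide a dense set of poles. This leads to Theorem \ref{thm:divergence}: for a residual set of ratios and a residual set of initial data, \eqref{eq:FS} diverges at almost every time, even in the sense of distributions. Thus the convergence question for planar periodic boxes has a negative answer. The ratios that we obtain are irrational, and we do not decide the case of the square.

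In Section \ref{sec:conv} we turn to the question of Cao and Hoang. We consider the following solutions, whose inviscid version appears in DiPerna and Majda \cite{DM}.

\begin{defn}
We say that a three-dimensional solution of \eqref{eq:NS} is a shear solution if it has the form $u=(v(x_2,t),0,\theta(x_1,x_2,t))$.
\end{defn}

For such fields \eqref{eq:NS} reduces to
\begin{equation}\label{eq:shear}
\partial_tv=\partial_2^2v,\qquad \partial_t\theta+v\,\partial_1\theta=\Delta\theta .
\end{equation}
Hence all real, mean zero initial data $(v,\theta)\in H^1$ give a global shear solution, which is smooth for $t>0$. Theorem \ref{thm:convergence} will show that its expansion converges to it in every Sobolev norm for all $t>0$. There is no restriction on the periods or on the size of the data. Proposition \ref{pro:degrees} will show that for generic shear solutions the degrees of the $q_\mu$ are unbounded, so that infinitely many resonances really contribute.

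Several of the tools are classical. The linear system for products of Fourier coefficients in Section \ref{sec:div} is Carleman's linearization \cite{Car}, familiar in fluid mechanics as the hierarchy of moment equations \cite{VF}. Deducing generic divergence from a dense set of resonant parameters is in the spirit of Cremer \cite{Cre}. Lemma \ref{lem:counting} is a count of small divisors of the type introduced by Siegel \cite{Sie}. The conjugation in Proposition \ref{pro:resolvent} exploits growing spectral gaps, as in Howland's work on Floquet operators \cite{How}.

Throughout this paper $\N=\{0,1,2,\ldots\}$, and a residual set is one that contains a countable intersection of dense open sets.

\section{Divergence of the expansion in two dimensions}\label{sec:div}

After scaling we can assume that the periods are $2\pi$ and $2\pi/\sqrt\alpha$, with $\alpha>0$. Let $\Z^2_*=\Z^2\setminus\{0\}$ and write the vorticity as
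\[
\partial_1u_2-\partial_2u_1=-\frac1{\sqrt\alpha}\sum_{k\in\Z_*^2}w_k(t)\,e^{i(k_1x_1+\sqrt\alpha\,k_2x_2)} .
\]
With $|k|_\alpha^2=k_1^2+\alpha k_2^2$, the equations \eqref{eq:NS} become
\begin{equation}\label{eq:vorticity}
w_k'+|k|_\alpha^2w_k=\sum_{p+q=k}c_\alpha(p,q)\,w_pw_q,\qquad
c_\alpha(p,q)=\frac{p_1q_2-p_2q_1}{|p|_\alpha^2}.
\end{equation}
We denote the initial value by $w=(w_k)$ and its norm in $\ell^1=\ell^1(\Z_*^2)$ by $\Vert w\Vert$. Real flows correspond to the real subspace $\ell^1_\R$ of sequences with $w_{-k}=\overline{w_k}$. The solution at time $t$ is denoted by $S_\alpha(t)w=(w_k(t))$.

For $m\in\N^2$ let $|m|=m_1+m_2$ and $\nu_\alpha(m)=m_1+\alpha m_2$. For wave vectors $|k|$ is the Euclidean norm. If $\alpha$ is irrational, then $\nu_\alpha$ is a bijection from $\N^2\setminus\{0\}$ onto $\Sigma$, and the expansion of $w_k(t)$ has the form
\[
\sum_{m}Q_{k,m}(t;\alpha,w)\,e^{-\nu_\alpha(m)t}.
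\]

Fix $\alpha_0>0$ and let
\[
\sigma=\min(1,\alpha_0/2),\qquad \epsilon_0=\sigma^2/28,\qquad D_0=\{\alpha\in\C:|\alpha-\alpha_0|<\alpha_0/2\}.
\]
Since $|p_1q_2-p_2q_1|\le|p|\,|p+q|$, for $\alpha\in D_0$ we have
\begin{equation}\label{eq:basic}
\Re\nu_\alpha(m)\ge\sigma|m|,\qquad |c_\alpha(p,q)|\le|p+q|/\sigma .
\end{equation}
We start with some standard facts about the Cauchy problem.

\begin{lem}\label{lem:Cauchy}
Let $w\in\ell^1_\R$.
\begin{enumerate}
\item If $\alpha\in D_0\cap\R$ and $\Vert w\Vert\le\epsilon_0$, then $\sum_k\sup_{t\ge0}|w_k(t)|\le2\Vert w\Vert$.
\item For every $\alpha>0$ we have $S_\alpha(t)w\to0$ in $\ell^1$ as $t\to\infty$. For every $T\ge0$ the map $(\alpha,w)\mapsto S_\alpha(T)w$ is real analytic from $(0,\infty)\times\ell^1_\R$ to $\ell^1_\R$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:basic}, the bilinear term in Duhamel's formula for \eqref{eq:vorticity} has norm at most $\sigma^{-2}$ with respect to $\sum_k\sup_t|w_k(t)|$. Hence (1) follows from the contraction principle.

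Since $|k|e^{-\sigma|k|^2t}\le Ct^{-1/2}$, the Picard iteration also converges in $C([0,\tau];\ell^1)$ for complex $\alpha\in D_0$ and complex $w$. Here $\tau$ depends only on $\sigma$ and on a bound for $\Vert w\Vert$. At a fixed time the iterates are bounded in $\ell^1$ and their coordinates are holomorphic in $(\alpha,w)$, so the local solution map is holomorphic. A real planar solution is global, is smooth for $t>0$ and tends to zero in every Sobolev norm (see \cite{CF}, \cite{FS87}). It is therefore bounded in $\ell^1$ and tends to zero there. Covering $[0,T]$ by finitely many intervals of length at most $\tau$ we get (2).
\end{proof}

For a tuple $\bk=(k^1,\ldots,k^n)\in(\Z_*^2)^n$ let
\[
m(\bk)=\Big(\sum_i(k^i_1)^2,\ \sum_i(k^i_2)^2\Big).
\]
A merger replaces two adjacent entries $p,q$ of a tuple by $p+q$, provided that $p+q\ne0$. Its weight is $c_\alpha(p,q)$.

\begin{defn}
A history $h$ of length $n$ ending at $k$ is a tuple $\bk_n\in(\Z_*^2)^n$ together with a sequence of $n-1$ mergers, which produce the tuples $\bk_{n-1},\ldots,\bk_1=(k)$. The set of these histories is denoted by $\mathcal H_n(k)$. We let $c_\alpha(h)$ be the product of the weights of the mergers, $w^h$ the product of the $w_p$ over the entries $p$ of $\bk_n$, and $m^i=m(\bk_i)$.
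\end{defn}

We will repeatedly use the fact that $|m^i|\ge i$.

\begin{lem}\label{lem:histories}
If $\alpha\in D_0$ and $w\in\ell^1$ then
\[
\sum_{h\in\mathcal H_n(k)}|c_\alpha(h)|\,|w^h|\prod_{i=1}^{n-1}\frac1{|m^i|}\le\Big(\frac7\sigma\Big)^{n-1}\Vert w\Vert^n .
\]
\end{lem}

\begin{proof}
Fix a tuple $\bk=(k^1,\ldots,k^{i+1})$, and let $\bk^{(j)}$ be obtained by merging $k^j$ and $k^{j+1}$. By \eqref{eq:basic} and induction it is enough to check that
\[
\sum_j\frac{|k^j+k^{j+1}|}{|m(\bk^{(j)})|}\le7 .
\]
Let $E=|m(\bk)|$ and $E_j=|k^j|^2+|k^{j+1}|^2$. Then $\sum_jE_j\le2E$ and
\[
|m(\bk^{(j)})|=E-E_j+|k^j+k^{j+1}|^2 .
\]
If $E_j\le E/2$, the $j$-th term is at most $2E_j/E$, so these terms add up to at most $4$. There are at most three other terms, and each of them is at most $1$.
\end{proof}

\begin{lem}\label{lem:series}
If $\alpha\in D_0\cap\R$, $w\in\ell^1_\R$ and $\Vert w\Vert\le\epsilon_0$, then
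\[
w_k(t)=\sum_{n\ge1}\sum_{h\in\mathcal H_n(k)}c_\alpha(h)\,w^h\,(e_1*\cdots*e_n)(t),
\]
where $e_i(t)=e^{-\nu_\alpha(m^i)t}$ and $*$ is the convolution on $[0,\infty)$.
\end{lem}

\begin{proof}
Let $W_\bk(t)=\prod_jw_{k^j}(t)$. By \eqref{eq:vorticity},
\[
W_\bk'+\nu_\alpha(m(\bk))W_\bk=\sum_j\sum_{p+q=k^j}c_\alpha(p,q)\,W_{(k^1,\ldots,k^{j-1},p,q,k^{j+1},\ldots)} .
\]
Applying Duhamel's formula $n$ times we get the terms of length at most $n$, and the remainder
\[
\sum_{h\in\mathcal H_{n+1}(k)}c_\alpha(h)\,(e_1*\cdots*e_n*W_{\bk_{n+1}})(t).
\]
We have $\Vert e_i\Vert_{L^1}\le(\sigma|m^i|)^{-1}$. We apply Lemma \ref{lem:histories} to the sequence $(\sup_t|w_k(t)|)_k$ and use Lemma \ref{lem:Cauchy}. This bounds the remainder by $(7/\sigma^2)^n(2\Vert w\Vert)^{n+1}\le2^{1-n}\Vert w\Vert$.
\end{proof}

\begin{prop}\label{pro:meromorphic}
Let $k\in\Z_*^2$ and $m\in\N^2\setminus\{0\}$. There exist an open interval $I\ni\alpha_0$, an integer $n_0\ge1$ and a real analytic map $F$ from $I\times\ell^1_\R$ to the complex polynomials of degree less than $n_0$, such that
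\begin{equation}\label{eq:F}
Q_{k,m}(t;\alpha,w)=(\alpha-\alpha_0)^{-n_0}F(\alpha,w)(t)
\end{equation}
for all irrational $\alpha\in I\setminus\{\alpha_0\}$. Furthermore, $F$ extends holomorphically to complex $\alpha$ near $\alpha_0$ and complex $w$ with $\Vert w\Vert<\epsilon_0$. There, for $\alpha\neq\alpha_0$, the right-hand side of \eqref{eq:F} equals
\begin{equation}\label{eq:residue}
\sum_{n\ge1}\sum_{h\in\mathcal H_n(k)}c_\alpha(h)\,w^h\Res_{s=-\nu_\alpha(m)}\frac{e^{(s+\nu_\alpha(m))t}}{\prod_{i=1}^n(s+\nu_\alpha(m^i))}.
\end{equation}
\end{prop}

\begin{proof}
Choose $N>\nu_{\alpha_0}(m)$ with $N\notin\nu_{\alpha_0}(\N^2)$, and let $n_0=\lceil2N/\sigma\rceil$. Note that $|m|<n_0$. By \eqref{eq:basic},
\begin{equation}\label{eq:high}
\Re\,(s+\nu_\alpha(m'))\ge\sigma|m'|/2\qquad\text{if }|m'|\ge n_0,\ \Re s\ge-N,\ \alpha\in D_0 .
\end{equation}
There are finitely many $m'$ with $|m'|<n_0$. Hence we can choose $0<\eta\le\min(1,N)$ and a disc $D\subset D_0$, centered at $\alpha_0$ and of radius at most $\eta$, such that
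\begin{equation}\label{eq:low}
|\Re\nu_\alpha(m')-N|\ge\eta,\qquad|\nu_\alpha(m')-\nu_\alpha(m'')|\ge|\alpha-\alpha_0|
\end{equation}
for $\alpha\in D$ and distinct $m',m''$ with $|m'|,|m''|<n_0$. For the second inequality, note that if the difference vanishes at $\alpha_0$ then it is a nonzero integer multiple of $\alpha-\alpha_0$. We let $I=D\cap\R$.

We begin by showing that \eqref{eq:residue} converges. Let $\alpha\in D\setminus\{\alpha_0\}$ and $\rho=|\alpha-\alpha_0|/2$. The closed disc $|s+\nu_\alpha(m)|\le\rho$ lies in $\Re s\ge-N$ and contains no pole other than its center. On its boundary we use \eqref{eq:high} when $|m^i|\ge n_0$, and $|s+\nu_\alpha(m^i)|\ge\rho$ otherwise. The second case can occur only for $i<n_0$. Hence
\begin{equation}\label{eq:product}
\prod_{i=1}^n\frac1{|s+\nu_\alpha(m^i)|}\le\Big(\frac{n_0}\rho\Big)^{n_0}\Big(\frac2\sigma\Big)^n\prod_{i=1}^n\frac1{|m^i|}.
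\end{equation}
The order of the pole is less than $n_0$, and $14\Vert w\Vert/\sigma^2<1/2$ when $\Vert w\Vert<\epsilon_0$. By Lemma \ref{lem:histories}, \eqref{eq:residue} converges absolutely to a polynomial in $t$ of degree less than $n_0$. Its coefficients, and those of all partial sums, are $O(\rho^{-n_0})$. The summands are holomorphic on $(D\setminus\{\alpha_0\})\times\{\Vert w\Vert<\epsilon_0\}$, so the sum is holomorphic too. Its product with $(\alpha-\alpha_0)^{n_0}$ is bounded, and therefore extends holomorphically across $\alpha=\alpha_0$. We call the extension $F$.

Next we check \eqref{eq:F} for real $w$ with $\Vert w\Vert<\epsilon_0$. Let $\alpha\in I\setminus\{\alpha_0\}$ be irrational. For a history of length $n\ge2$, the function $e_1*\cdots*e_n$ is the inverse Laplace transform of $\prod_i(s+\nu_\alpha(m^i))^{-1}$. We move the line of integration to $\Re s=-N$. On this line the product of the first and last factors is at most $(\eta^2+|\Im s|^2)^{-1}$ in modulus. The other factors are estimated as in \eqref{eq:product}, with $\eta$ in place of $\rho$. Since $|m^1|=|k|^2$ is fixed, Lemma \ref{lem:histories} shows that the line integrals contribute $O(e^{-Nt})$ to the series of Lemma \ref{lem:series}. The term with $n=1$ is either one of the residues or $O(e^{-Nt})$. The residues at each $-\nu_\alpha(m')>-N$ can be summed as above. By the uniqueness of the expansion, \eqref{eq:residue} equals $Q_{k,m}(t;\alpha,w)$.

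Finally, take any point of $I\times\ell^1_\R$. By Lemma \ref{lem:Cauchy} there is $T$ such that $\Vert S_\alpha(T)w\Vert<\epsilon_0$ in a neighborhood of this point. There we define
\[
F(\alpha,w)(t)=e^{\nu_\alpha(m)T}F(\alpha,S_\alpha(T)w)(t-T).
\]
This is real analytic, and it satisfies \eqref{eq:F} by the uniqueness of the expansion. Since the irrational numbers are dense, the local definitions agree with each other.
\end{proof}

From now on $X$ is a separable real Banach space that is continuously embedded in $\ell^1_\R$ and contains the finitely supported elements of $\ell^1_\R$. For example, $X$ can correspond to the velocity fields in $H^r$, $r>2$, or to the real analytic fields with $\sum_ke^{|k|}|w_k|<\infty$.

\begin{lem}\label{lem:pole}
Let $\alpha_0=a/b$, where $a\ge1$ and $b\ge2$ are integers. Let $F$ and $n_0$ be given by Proposition \ref{pro:meromorphic} for
\[
k=(a+1,1-b),\qquad m=(a^2+1,b^2+1).
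\]
Then $\partial_\alpha^{n_0-1}F(\alpha_0,w)\ne0$ for all $w$ in a dense open subset of $X$.
\end{lem}

\begin{proof}
Let $p=(1,1)$ and $q=(a,-b)$. Then $k=p+q$, $m=m((p,q))$ and
\[
|k|_\alpha^2-\nu_\alpha(m)=2(a-\alpha b).
\]
Only two histories contribute to the coefficient of the monomial $w_pw_q$ in \eqref{eq:residue}. This coefficient is
\[
\frac{c_\alpha(p,q)+c_\alpha(q,p)}{2(a-\alpha b)}=\frac{a+b}{2b(\alpha-\alpha_0)}\Big(\frac1{1+\alpha}-\frac1{a^2+\alpha b^2}\Big),
\]
and it has a simple pole at $\alpha_0$. Hence $\partial_\alpha^{n_0-1}F(\alpha_0,\cdot)$ does not vanish identically near the origin in the space of complex sequences supported on $\{\pm p,\pm q\}$. Being holomorphic, it does not vanish identically on the real form of this space, which lies in $X$. The zero set of a nonzero real analytic map on $X$ is closed and nowhere dense.
\end{proof}

\begin{thm}\label{thm:divergence}
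There is a residual set of $\alpha\in(0,\infty)$ with the following property. On the box with periods $2\pi$ and $2\pi/\sqrt\alpha$, for a residual set of initial data in $X$ and for almost every $t\ge0$,
\[
\sup_{\mu\in\Sigma}\ \Vert q_\mu(t)\Vert_{H^{-r}}\,e^{-\mu t}=\infty\qquad\text{for all }r\ge0 .
\]
In particular, the Foias--Saut expansion diverges in the sense of distributions at these times.
\end{thm}

\begin{proof}
For each positive rational $\alpha_0$ fix $a,b,k,m,I,n_0,F$ as in Lemma \ref{lem:pole}. For an integer $N\ge1$ let $U(\alpha_0,N)$ be the set of pairs $(\alpha,w)\in(I\setminus\{\alpha_0\})\times X$ for which there is a compact set $K\subset[0,N]$, of measure greater than $N-2^{-N}$, such that
\[
|\alpha-\alpha_0|^{-n_0}\,|F(\alpha,w)(t)|\,e^{-\nu_\alpha(m)t}>(2|k|)^N,\qquad t\in K.
\]
This set is open. If $w$ belongs to the dense set from Lemma \ref{lem:pole}, then
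\[
F(\alpha,w)=(\alpha-\alpha_0)^j\big(P+O(|\alpha-\alpha_0|)\big)
\]
for some $j<n_0$ and some nonzero polynomial $P$. Choosing $K$ disjoint from the zeros of $P$, we see that $(\alpha,w)\in U(\alpha_0,N)$ for all $\alpha\ne\alpha_0$ close enough to $\alpha_0$. Thus the closure of $U(\alpha_0,N)$ contains $\{\alpha_0\}\times X$. It follows that $U_N=\bigcup_{\alpha_0}U(\alpha_0,N)$ is open and dense in $(0,\infty)\times X$.

The set of $(\alpha,w)\in\bigcap_NU_N$ with $\alpha$ irrational is residual. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kec}, its section over $\alpha$ is residual in $X$ for a residual set of $\alpha$. Let $(\alpha,w)$ belong to it. By \eqref{eq:F} and the Borel--Cantelli lemma, for almost every $t\ge0$ and all sufficiently large $N$ there exist $k$ and $m$ with
\[
|Q_{k,m}(t;\alpha,w)|\,e^{-\nu_\alpha(m)t}>(2|k|)^N .
\]
For $\mu=\nu_\alpha(m)$, the $k$-th Fourier coefficient of $q_\mu(t)$ has length $|Q_{k,m}|/(\sqrt\alpha\,|k|_\alpha)$. Hence $\Vert q_\mu(t)\Vert_{H^{-r}}e^{-\mu t}\ge c_{\alpha,r}2^N$, with $c_{\alpha,r}>0$, as soon as $N\ge r+1$. The last statement follows because a convergent sequence of distributions on a torus is bounded in some $H^{-r}$.
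\end{proof}

\begin{rem}
Residual sets are dense, so the theorem gives divergent expansions for arbitrarily small real analytic data, on boxes arbitrarily close to the square. The proof needs $\alpha$ to be very close to rational numbers without being rational. It gives no information about a prescribed value of $\alpha$, or about almost every $\alpha$ in the sense of Lebesgue measure.
\end{rem}

\section{Shear solutions, convergence, degrees of the coefficients}\label{sec:conv}

After scaling we can assume that $L_2=2\pi$. For a solution of \eqref{eq:shear} we write
\[
v=\sum_{l\ne0}v_le^{-l^2t}e^{ilx_2},\qquad
\theta=\sum_{\kappa\in(2\pi/L_1)\Z}\ \sum_{j\in\Z}\theta_{\kappa,j}(t)\,e^{i(\kappa x_1+jx_2)} .
\]
Then
\[
\theta_{\kappa,j}'+(\kappa^2+j^2)\theta_{\kappa,j}=-i\kappa\sum_{l\neq0}v_le^{-l^2t}\theta_{\kappa,j-l}.
\]
Since $v$ is real, $e^{2\kappa^2t}\sum_j|\theta_{\kappa,j}(t)|^2$ is nonincreasing. For fixed $\kappa$, the function
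\[
f(t)(j,r)=e^{(\kappa^2-r)t}\theta_{\kappa,j}(t),\qquad(j,r)\in\Z\times\N,
\]
is therefore bounded. Coordinate by coordinate it satisfies the autonomous equation
\begin{equation}\label{eq:autonomous}
f'=-(H+W)f,\qquad W=i\kappa\sum_{l\neq0}v_lT_l .
\end{equation}
Here $H$ is multiplication by $H(j,r)=j^2+r$, and
\[
(T_lf)(j,r)=f(j-l,r+l^2).
\]
We regard these as operators on $\ell^\infty=\ell^\infty(\Z\times\N)$, where $H$ has the domain $\{f\in\ell^\infty:Hf\in\ell^\infty\}$. We let $R(s)=(s+H)^{-1}$ for $s\notin-\N$.

Let $\mathcal T$ be the set of matrices $P$ indexed by $\Z\times\N$ such that $P((j,r),(j',r'))=0$ unless $r'>r$, and such that the row sums of $|P|$ are bounded. The supremum of these sums is the norm of $P$ on $\ell^\infty$. The set $\mathcal T$ is a closed algebra. It contains the $T_l$ and is stable under multiplication by bounded diagonal matrices.

\begin{lem}\label{lem:counting}
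Let $P\in\mathcal T$, and suppose that the row sum of $|P|$ at $(j,r)$ is at most $\gamma(|j|)$, where $0\le\gamma\le\gamma^*$. Then for $s\notin-\N$ the operator $s+H+P$ has the inverse
\begin{equation}\label{eq:Neumann}
G_P(s)=\sum_{d\ge0}(-R(s)P)^dR(s).
\end{equation}
The series converges in norm, locally uniformly, and $G_P$ is meromorphic on $\C$. If $n\in\N$ and
\begin{equation}\label{eq:region}
\Re s\ge-n-\tfrac12,\qquad\operatorname{dist}(s,-\N)\ge\tfrac12,
\end{equation}
then
\[
\Vert G_P(s)\Vert\le4\exp\Big(8\sum_{0\le h\le\sqrt{n+1+2\gamma^*}}\gamma(h)\Big).
\]
\end{lem}

\begin{proof}
Estimating row sums by induction on $d$ we get
\begin{equation}\label{eq:paths}
2^d\,\Vert(R(s)P)^d\Vert\le\sup\prod_{i=1}^d\frac{2\gamma(|j_i|)}{|s+j_i^2+r_i|},
\end{equation}
where the supremum is over all sequences $(j_i,r_i)$ with $r_1<\cdots<r_d$. We group the factors according to the value $h$ of $|j_i|$. Within one group the numbers $j_i^2+r_i$ are distinct integers, none of them less than $h^2$.

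Assume \eqref{eq:region}. On each side of $-\Re s$, order the nonnegative integers by their distance from $-\Re s$. The $g$-th one is at distance at least $\max(1/2,g-1)\ge g/2$ from $-s$. Hence the product over one group is at most
\[
\Big(\prod_{g\ge1}\max\Big(1,\frac{4\gamma(h)}g\Big)\Big)^2=\Big(\max_{g\ge0}\frac{(4\gamma(h))^g}{g!}\Big)^2\le e^{8\gamma(h)} .
\]
If $h^2>n+1+2\gamma^*$, every factor in the group is at most $1$. Since $\Vert R(s)\Vert\le2$, summing over $d$ gives the stated bound.

If $0<|s+n|<1/2$, the same argument applies to all factors except those with $j_i^2+r_i=n$. There is at most one of these for each $h\le\sqrt n$. Hence the series still converges locally uniformly, and its sum is $O(|s+n|^{-\sqrt n-2})$ as $s\to-n$. This proves that $G_P$ is meromorphic. It is the inverse because $s+H+P=(s+H)(1+R(s)P)$.
\end{proof}

For $P=W$ the lemma gives a bound whose exponent contains a term of order $|\kappa|\sqrt n$. This would be enough for convergence at large times. To reach all $t>0$ we first remove most of $W$ from the region where $|j|$ is at least a small multiple of $|\kappa|$.

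\begin{prop}\label{pro:resolvent}
Suppose that $A:=\sum_l|l|\,|v_l|<\infty$. Given $\epsilon>0$, there is a constant $C_{\epsilon,A}$ such that
\[
\Vert G_W(s)\Vert\le C_{\epsilon,A}\,e^{\epsilon(\kappa^2+n)}
\]
for all $\kappa\in\R$, $n\in\N$ and all $s$ satisfying \eqref{eq:region}.
\end{prop}

\begin{proof}
We can assume that $\kappa\ne0$. Choose $\delta>0$ with $16A\delta\le\epsilon$, and let
\[
M=\delta|\kappa|,\qquad\varphi(j)=\frac j{\max(j^2,M^2)},\qquad\chi(j)=j\varphi(j).
\]
Then $|\varphi|\le1/M$, $0\le\chi\le1$, and $\chi(j)=1$ for $|j|\ge M$. We use the same letters for the multiplication operators. From the Lipschitz constants of $\varphi$ and $\chi$ we get
\[
\Vert[T_l,\varphi]\Vert\le|l|/M^2,\qquad\Vert[T_l,\chi]\Vert\le2|l|/M .
\]
If $J$ is multiplication by $j$, a direct computation gives $[H,T_l]=2l\,T_lJ$. Hence the operator
\[
S=-\frac{i\kappa}2\sum_{l\neq0}\frac{v_l}l\,T_l\varphi\in\mathcal T
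\]
satisfies $[H,S]=-W\chi$. Since the $T_l$ commute with each other, we also have
\begin{equation}\label{eq:commutators}
\Vert S\Vert\le\frac A{2\delta},\quad
\Vert[W,S]\Vert\le\frac{A^2}{2\delta^2},\quad
\Vert W[\chi,S]\Vert\le\frac{A^2}{\delta^2},\quad
\Vert[W,\chi]\Vert\le\frac{2A}\delta .
\end{equation}
None of these bounds depends on $\kappa$.

Because $[H,S]$ is bounded, $S$ is bounded on the domain of $H$ with the graph norm. Differentiating $e^{-\tau S}He^{\tau S}$ with respect to $\tau$ we get $e^{-S}(H+W)e^S=H+P$, where
\[
P=e^{-S}We^S-\int_0^1e^{-\tau S}W\chi\,e^{\tau S}\,d\tau\in\mathcal T .
\]
For any bounded operator $Y$ and $0\le\tau\le1$ we have
\[
\Vert e^{-\tau S}Ye^{\tau S}-Y\Vert\le e^{2\Vert S\Vert}\Vert[Y,S]\Vert .
\]
We apply this to $Y=W$ and to $Y=W\chi$, noting that $[W\chi,S]=[W,S]\chi+W[\chi,S]$. Together with \eqref{eq:commutators} this gives
\[
\Vert P-(1-\chi)W\Vert\le C_1,
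\]
where $C_1$ depends only on $A$ and $\delta$. Hence Lemma \ref{lem:counting} applies to $P$, with $\gamma(h)=C_1+A|\kappa|$ for $h<M$ and $\gamma(h)=C_1$ for $h\ge M$. The sum that appears in the lemma is at most
\[
A|\kappa|(\delta|\kappa|+1)+C_1\Big(1+\sqrt{n+1+2C_1+2A|\kappa|}\Big).
\]
Since $G_W=e^SG_Pe^{-S}$, we obtain
\[
\Vert G_W(s)\Vert\le\exp\Big(\frac\epsilon2\kappa^2+C_2(1+|\kappa|+\sqrt n)\Big),
\]
with $C_2$ depending only on $A$ and $\delta$. This yields the conclusion.
\end{proof}

\begin{thm}\label{thm:convergence}
Let $u$ be a shear solution on any periodic box. Then
\[
u(t)=\sum_{\mu\in\Sigma}q_\mu(t)e^{-\mu t}\qquad\text{for all }t>0 .
\]
For every $m\ge0$ and $\tau>0$ the series converges absolutely in $H^m$, uniformly for $t\ge\tau$.
\end{thm}

\begin{proof}
The expansion of a time translate of $u$ is the translate of the expansion of $u$. Moving the initial time forward by an arbitrarily small amount, we can therefore assume that $\sum|l|\,|v_l|<\infty$. The statement is clear for the component $v$, so we only consider $\theta$.

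Fix $\kappa$ and let $\beta=f(0)$, that is, $\beta(j,r)=\theta_{\kappa,j}(0)$. Note that $\Vert\beta\Vert_\infty$ is bounded independently of $\kappa$. For $\Re s>0$ the Laplace transform of $f$ belongs to $\ell^\infty$, and by \eqref{eq:autonomous} it equals $G_W(s)\beta$. Thus the Laplace transform of $e^{\kappa^2t}\theta_{\kappa,j}(t)$ has the meromorphic continuation
\[
g_{\kappa,j}(s)=(G_W(s)\beta)(j,0).
\]
Define the polynomials
\begin{equation}\label{eq:p}
p_{\kappa,j,n}(t)=\Res_{s=-n}e^{(s+n)t}g_{\kappa,j}(s),\qquad n\in\N .
\end{equation}
Integrating over the circle $|s+n|=1/2$ and using Proposition \ref{pro:resolvent}, we get for every $\epsilon>0$
\begin{equation}\label{eq:pbound}
|p_{\kappa,j,n}(t)|\le C_\epsilon\,e^{t/2}e^{\epsilon(\kappa^2+n)},\qquad t\ge0,
\end{equation}
with $C_\epsilon$ independent of $\kappa$, $j$ and $n$.

The coordinate $(j,0)$ of the series \eqref{eq:Neumann} for $G_W\beta$ involves only points $(j',r)$ with $|j-j'|\le r$. At such points $H(j',r)\ge|j'|+r\ge|j|$. Hence
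\begin{equation}\label{eq:support}
p_{\kappa,j,n}=0\qquad\text{if }|j|>n .
\end{equation}

Next we use the identity
\[
G_W=R-RWR+RWG_WWR .
\]
The first term on the right corresponds to the function $\theta_{\kappa,j}(0)e^{-j^2t}$. For $N\in\N$, the other two terms are $O(|\Im s|^{-2})$ in the region $\Re s\ge-N-\frac12$, $|\Im s|\ge1$. On the line $\Re s=-N-\frac12$ they are bounded by $C_{\epsilon,\kappa}e^{\epsilon N}(\frac14+|\Im s|^2)^{-1}$, by Proposition \ref{pro:resolvent}. Inverting the Laplace transform and moving the contour to this line, we obtain
\[
\Big|e^{\kappa^2t}\theta_{\kappa,j}(t)-\sum_{n=0}^Np_{\kappa,j,n}(t)e^{-nt}\Big|\le C_{\epsilon,\kappa}'\,e^{\epsilon N}e^{-(N+1/2)t}.
\]
For fixed $N$ and $t\to\infty$, this shows that the third component of $q_\mu(t)$ is
\[
\sum_{\kappa^2+n=\mu}\ \sum_{|j|\le n}p_{\kappa,j,n}(t)\,e^{i(\kappa x_1+jx_2)} .
\]
For fixed $t>\epsilon$ and $N\to\infty$, it shows that every Fourier coefficient of the expansion converges to the corresponding coefficient of $\theta(t)$.

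By \eqref{eq:pbound} and \eqref{eq:support}, the $H^m$ norm of the part of the expansion with given $\kappa$ and $n$ is at most
\[
C_{\epsilon,m}(1+\kappa^2+n)^{m+1}e^{t/2}e^{(\epsilon-t)(\kappa^2+n)} .
\]
Take $\epsilon=\tau/4$. If $\kappa^2+n\ge1$ and $t\ge\tau$, the product of the two exponentials is at most $e^{-\tau(\kappa^2+n)/4}$. The resulting bound is summable over $\kappa$ and $n$, which completes the proof.
\end{proof}

We finish by checking that these expansions contain arbitrarily long chains of resonances.

\begin{prop}\label{pro:degrees}
For a residual set of real, mean zero initial data $(v,\theta)\in H^2$, the shear solution satisfies $\sup_\mu\deg q_\mu=\infty$.
\end{prop}

\begin{proof}
For these data $\sum|l|\,|v_l|<\infty$, so the Fourier coefficients of the third component of $q_\mu$ are given by \eqref{eq:p}. Fix $\kappa=2\pi/L_1$. By Lemma \ref{lem:counting}, the coefficients of $p_{\kappa,j,n}$ are entire functions of the complex sequences $(v_l)\in\ell^1$ and $(\theta_{\kappa,j}(0))_j\in\ell^\infty$. As in Lemma \ref{lem:pole}, such a function is nonzero on a dense open set of real data as soon as one of its Taylor coefficients is nonzero. It is therefore enough to find, for each $D\ge1$, indices $j,n$ and a monomial that occurs in the coefficient of $t^D$ in $p_{\kappa,j,n}$.

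Let $z_0=1$ and $z_{h+1}=z_h(z_h+1)$. Let $\Lambda_0=\emptyset$ and
\[
\Lambda_h=\{-z_0,\ldots,-z_{h-1}\}\cup\{z_1,\ldots,z_h\},\qquad h\ge1 .
\]
By induction we have $z_0+\cdots+z_{h-1}<z_h$ and
\begin{equation}\label{eq:chain}
2+\sum_{l\in\Lambda_h}l=z_h+1,\qquad4+\sum_{l\in\Lambda_h}l^2=(z_h+1)^2 .
\end{equation}
We take $j=z_D+1$, $n=j^2$ and the monomial $\theta_{\kappa,2}(0)\prod_{l\in\Lambda_D}v_l$. For $\Lambda\subset\Lambda_D$ let
\[
d(\Lambda)=\Big(2+\sum_{l\in\Lambda}l\Big)^2-4-\sum_{l\in\Lambda}l^2 .
\]
By \eqref{eq:Neumann}, the coefficient of our monomial in $g_{\kappa,j}(s)$ is
\begin{equation}\label{eq:orderings}
(-i\kappa)^{2D}\sum_{(l_1,\ldots,l_{2D})}\ \prod_{i=0}^{2D}\frac1{s+n+d(\{l_1,\ldots,l_i\})},
\end{equation}
where the sum is over all orderings of $\Lambda_D$.

We claim that $d(\Lambda)=0$ exactly when $\Lambda$ is one of $\Lambda_0,\ldots,\Lambda_D$. One implication is \eqref{eq:chain}. Conversely, suppose that $\Lambda\ne\emptyset$ and $d(\Lambda)=0$, and let $z_h$ be the largest absolute value of an element of $\Lambda$. Then $h\ge1$, because $d(\{-1\})=-4$. Let
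\[
\Lambda'=\Lambda\setminus\{\pm z_h\},\qquad y=2+\sum_{l\in\Lambda'}l,\qquad Y=4+\sum_{l\in\Lambda'}l^2 .
\]
Since $\Lambda'\subset\Lambda_h\setminus\{z_h\}$, we have $|y|\le z_h$ and $0<Y\le2z_h+1$. Equality in the last inequality forces $\Lambda'=\Lambda_h\setminus\{z_h\}$, and then $y=1$. If $\Lambda$ contained both $z_h$ and $-z_h$, we would have $y^2=Y+2z_h^2$, which is impossible. So $\Lambda$ contains $\varsigma z_h$ for exactly one sign $\varsigma$, and $d(\Lambda)=0$ reads
\[
\varsigma y\,(\varsigma y+2z_h)=Y .
\]
The second factor is positive, hence $\varsigma y\ge1$. It follows that $\varsigma y=1$ and $Y=2z_h+1$. Thus $y=1$, $\varsigma=1$ and $\Lambda=\Lambda_h$, which proves the claim.

Consequently, a term of \eqref{eq:orderings} has a pole of order at most $D+1$ at $s=-n$. The order is $D+1$ exactly when all of $\Lambda_0,\ldots,\Lambda_D$ are initial segments of the ordering. Such an ordering is determined by choosing, for each $h<D$, which of $-z_h$ and $z_{h+1}$ comes first. For $l\in\{-z_h,z_{h+1}\}$ we have $d(\Lambda_h\cup\{l\})=2(z_h+1)l$, and
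\[
\frac1{2(z_h+1)}\Big(-\frac1{z_h}+\frac1{z_{h+1}}\Big)=-\frac1{2(z_h+1)^2}.
\]
Since $\prod_{h<D}(z_h+1)=z_D$, our monomial occurs in the coefficient of $t^D$ with the factor
\[
\frac{\kappa^{2D}}{2^D\,D!\,z_D^2}\ne0 .\qedhere
\]
\end{proof}

\begin{rem}
Theorem \ref{thm:convergence} holds for all periods, including those of Theorem \ref{thm:divergence}. In \eqref{eq:shear} different values of $\kappa$ do not interact, so all divisors are integers, and the interaction used in Lemma \ref{lem:pole} does not occur. Neither theorem decides the convergence of \eqref{eq:FS} for general planar flows on the square, or for flows in a bounded domain with the no-slip condition.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CH} D. Cao and L. Hoang, \emph{Long-time asymptotic expansions for Navier--Stokes equations with power-decaying forces}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 569--606; arXiv:1803.05502.

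\bibitem{Car} T. Carleman, \emph{Application de la th\'eorie des \'equations int\'egrales lin\'eaires aux syst\`emes d'\'equations diff\'erentielles non lin\'eaires}, Acta Math. \textbf{59} (1932), 63--87.

\bibitem{CF} P. Constantin and C. Foias, \emph{Navier--Stokes Equations}, University of Chicago Press, 1988.

\bibitem{Cre} H. Cremer, \emph{Zum Zentrumproblem}, Math. Ann. \textbf{98} (1928), 151--163.

\bibitem{DM} R. J. DiPerna and A. J. Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. \textbf{108} (1987), 667--689.

\bibitem{FHOZ06} C. Foias, L. Hoang, E. Olson and M. Ziane, \emph{On the solutions to the normal form of the Navier--Stokes equations}, Indiana Univ. Math. J. \textbf{55} (2006), 631--686.

\bibitem{FHOZ09} C. Foias, L. Hoang, E. Olson and M. Ziane, \emph{The normal form of the Navier--Stokes equations in suitable normed spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1635--1673.

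\bibitem{FHS} C. Foias, L. Hoang and J.-C. Saut, \emph{Navier and Stokes meet Poincar\'e and Dulac}, J. Appl. Anal. Comput. \textbf{8} (2018), 727--763; arXiv:1711.07184.

\bibitem{FS84} C. Foias and J.-C. Saut, \emph{Asymptotic behavior, as $t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear spectral manifolds}, Indiana Univ. Math. J. \textbf{33} (1984), 459--477.

\bibitem{FS87} C. Foias and J.-C. Saut, \emph{Linearization and normal form of the Navier--Stokes equations with potential forces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987), 1--47.

\bibitem{HT} L. Hoang and E. S. Titi, \emph{Asymptotic expansions in time for rotating incompressible viscous fluids}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 109--137.

\bibitem{How} J. S. Howland, \emph{Floquet operators with singular spectrum. I}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{50} (1989), 309--323.

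\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Sie} C. L. Siegel, \emph{Iteration of analytic functions}, Ann. of Math. (2) \textbf{43} (1942), 607--612.

\bibitem{VF} M. I. Vishik and A. V. Fursikov, \emph{Mathematical Problems of Statistical Hydromechanics}, Kluwer, 1988.

\end{thebibliography}

\end{document}
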